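\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\dig}{\mathrm{dig}}
\newcommand{\sz}{\mathrm{sz}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{ques}{Question}
\newtheorem{remark}{Remark}

\title{Restricting the seeds of a strong extractor can cost a factor of $2^{(1-o(1))m}$}
\author{Claude}
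\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that some strong extractors cannot be sparsified by discarding seeds. Chen and Zuckerman proved that a strong extractor with $n$ input bits and $m$ output bits survives restriction to $\widetilde O(2^m n)$ random seeds. Optimal extractors have only $O(n)$ seeds, whatever the value of $m$, and it was not known whether the factor $2^m$ is needed.

We prove that it is needed, and that the exponent is sharp. For any constants $\gamma,\eps>0$, and for $m$ between a large constant and $c\log(n-k)$, we construct a strong $(k,\eps)$-extractor with the following property: for \emph{every} set of at most $2^{(1-\gamma)m}(n-k)$ seeds, there is a source of min-entropy $k$ on which each of those seeds has error at least $1-\eps$. We also remove the logarithmic factors from the upper bound. As a second consequence, we obtain codes that are list recoverable from lists of size $\ell$ but lose this property under every puncturing of rate $\ell^{-(1-\gamma)}$.

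Known upper bounds work by replacing a bad source with a small sample of its points. We build sources that have no such small witness, by writing a locally decodable code into their points.
\end{abstract}

\section{Introduction}

A randomness extractor, as defined by Nisan and Zuckerman~\cite{NZ96}, uses a short random seed to turn an $n$-bit source of min-entropy $k$ into $m$ nearly uniform bits. It is \emph{strong} if the output stays nearly uniform when the seed is revealed. A strong extractor is thus a family of hash functions, one per seed, most of which work on any given source.\footnote{Vadhan's monograph~\cite{Vad12} surveys extractors and their connections to codes and expanders.} Two facts about the size of such families form the background of this paper.
\begin{enumerate}
\item Large families are easy to find. By the leftover hash lemma~\cite{HILL99}, any universal hash family will do, and one can choose the family to have other useful features as well.
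\item Much smaller families exist. For error $\eps$, the optimal number of seeds is $\Theta((n-k)/\eps^2)$, and it does not depend on $m$~\cite{RT00}.
\end{enumerate}
It is tempting to pass from the first kind of family to the second by keeping a few seeds at random, as in Newman's theorem on communication protocols~\cite{New91}. Any feature of the individual hash functions would be preserved for free. The difficulty is that there are doubly exponentially many sources, so the usual union bound is not available. We study how far this approach can go, first for extractors and then for codes.

\paragraph{Restrictions of extractors.} The best general result is due to Chen and Zuckerman~\cite{CZ18}. Using chaining and the Beck--Fiala theorem, they showed that a strong $(k,\eps)$-extractor restricted to $\widetilde O(2^m n/\eps^2)$ random seeds is very likely to have error at most $3\eps$. This is nearly optimal when $m$ is constant, but it deteriorates exponentially with $m$.

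For extractors that are not strong the factor $2^m$ is clearly necessary, since the extractor might simply output its seed. This example says nothing about strong extractors, and for them we know of no earlier lower bound beyond the one in~\cite{RT00}, which does not grow with $m$. Indeed, it has been stated in passing, for one particular family, that $O(n/\eps^2)$ samples suffice by a standard argument~\cite[Section~1.5]{BG12}. This leaves the following problem.

\begin{ques}\label{q:ext}
At constant error, can every strong extractor be restricted to $2^{o(m)}n$ of its seeds? Can the exponent in the bound $2^m n$ be lowered at all?
\end{ques}

\paragraph{Puncturings of list-recoverable codes.} If we view the seeds as the coordinates of a code, then discarding seeds is puncturing. For list decoding, random puncturing is very effective. Rudra and Wootters~\cite{RW14,RW15}, following Wootters~\cite{Woo13}, showed that a code of good distance can be punctured to within logarithmic factors of the optimal rate for list decoding from high noise.

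For list recovery from lists of size $\ell$, which is the analogue of extraction, less is known. Lund and Potukuchi~\cite{LP20} showed that a code of relative distance $1-O(1/\ell)$ over an alphabet $\Sigma$ can be punctured to rate $\Omega(\ell^{-1/2}/\log|\Sigma|)$. Their proof uses the distance, and not just the list recoverability that the distance implies.

\begin{ques}\label{q:code}
Does every code that is list recoverable from lists of size $\ell$ have a list-recoverable puncturing of rate $\ell^{-o(1)}$, or at least of rate about $\ell^{-1/2}$?
\end{ques}

\paragraph{Our Results.} We answer Questions~\ref{q:ext} and~\ref{q:code} in the negative. Fix $\gamma,\eps>0$. For all large $m$ and all $n-k\ge 2^{Cm}$, where $C=C(\gamma,\eps)$, we construct a strong $(k,\eps)$-extractor for which
\[ 2^{(1-\gamma)m}(n-k) \]
seeds are not enough, however they are chosen. The failure is nearly total: there is one source on which every retained seed has error at least $1-\eps$. The extractor itself has good parameters, with seed length $O(\log n)$ and entropy loss as small as $2\log(1/\eps)+O(1)$.

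In the other direction, we give a short proof that $O(2^m(n-k)/\eps^2)$ random seeds always suffice, with no logarithmic factors. So at constant error, as $m\to\infty$ with $n-k$ superpolynomial in $2^m$, the number of seeds that must be kept in the worst case is
\[ 2^{(1-o(1))m}(n-k). \]
The same construction gives lossless expanders that cannot be sparsified, and list-recoverable codes with no list-recoverable puncturing of rate $\ell^{-(1-\gamma)}$.

\paragraph{Relationship to positive results.} Our examples are designed for the purpose, and it is worth saying what they do not show. They are not linear, and they do not meet the distance hypothesis of~\cite{LP20}. In particular, they do not bear on how far Reed--Solomon codes or universal hash families can be punctured. They show that a better bound for such a family has to use more than the fact that it is an extractor. Also, our lower bound requires $m=O(\log n)$. At the top of this range it gives $n^{1+\Omega(1)}$ seeds, and we do not prove a bound that is superpolynomial in $n$.

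\subsection{Approach and Organization}
Both negative answers come from one family of functions, which is nearly injective on every small set but fails to be so on any small collection of its seeds. The points of the bad set carry the symbols of a locally decodable code, whose message depends on the retained seeds.

Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:overview} explains the construction informally. Section~\ref{sec:main} states the main result, Theorem~\ref{thm:main}, together with its consequences and the matching upper bound. In Section~\ref{sec:reduction} we deduce Theorem~\ref{thm:main} from two ingredients, which are established in Sections~\ref{sec:masks} and~\ref{sec:labels}. Section~\ref{sec:concl} lists open problems. The corollaries and the upper bound are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

A \textbf{$k$-source} is a distribution in which no point has probability more than $2^{-k}$. We take $k$ to be an integer, so that every $k$-source is a convex combination of \textbf{flat} ones, that is, of uniform distributions on $2^k$ points. For $\Ext:\bits^n\times\bits^t\to\bits^m$, let $\err_y(X)$ be the statistical distance of $\Ext(X,y)$ from uniform. For a nonempty multiset $Y$ of seeds, the error of the \textbf{restriction} of $\Ext$ to $Y$ is
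\[ \err(Y)=\max_{X}\frac{1}{|Y|}\sum_{y\in Y}\err_y(X), \]
where $X$ ranges over $k$-sources. We call $\Ext$ a \textbf{strong $(k,\eps)$-extractor} if $\err(\bits^t)\le\eps$.

A function $f:\bits^n\times\bits^t\to\Sigma$ is \textbf{$(K,\eps)$-lossless} if
\[ \EE_y |f(S,y)|\ge(1-\eps)|S| \qquad\text{for all } S\subseteq\bits^n \text{ with } |S|\le K. \]
This is the usual notion of a strong lossless condenser, or of an unbalanced lossless expander.

We also regard $f$ as a code, in which the message $x$ is encoded as $(f(x,y))_y$. The code is \textbf{$(\ell,\ell')$-list recoverable} if, for any lists $A_y\subseteq\Sigma$ of size at most $\ell$, at most $\ell'$ messages satisfy $f(x,y)\in A_y$ for all $y$. Its \textbf{puncturing} to $Y$ keeps the coordinates in $Y$, and has \textbf{rate} $n/(|Y|\log|\Sigma|)$.

\begin{remark}[Messages and codewords]
We count messages, so a puncturing is not credited with a short list for mapping many messages to one codeword. For injective puncturings, these definitions of rate and list size are the usual ones.
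\end{remark}

\subsection{Notation}
We write $\log$ for the binary logarithm and $[N]=\{1,\dots,N\}$. Tensor products are over $\F_2$, and $\ip{\cdot}{\cdot}$ is the dot product over $\F_2$. We use two standard facts. The first combines short-seed hashing with the leftover hash lemma; see~\cite{SZ99}.

\begin{fact}\label{fact:hash}
For all $n',m$ and $0<\delta<1$ there is a family of functions $H:\bits^{n'}\to\bits^m$, indexed by $O(m+\log(n'/\delta))$ bits, under which distinct inputs collide with probability at most $2^{-m}+\delta$. For any $\kappa$-source $Z$, the expected distance of $H(Z)$ from uniform is at most $\frac12\sqrt{2^m(2^{-\kappa}+\delta)}$.
\end{fact}

For $p\in\F_q[X_1,\dots,X_\nu]$, the Hasse derivatives are defined by $p(X+Z)=\sum_{\mathbf e}p^{(\mathbf e)}(X)Z^{\mathbf e}$. The multiplicity $\mult(p,u)$ is the least $|\mathbf e|$ with $p^{(\mathbf e)}(u)\neq0$.

\begin{fact}[\cite{DKSS13}]\label{fact:mult}
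We have $\mult(p^{(\mathbf e)},u)\ge\mult(p,u)-|\mathbf e|$. The univariate polynomial $p(z+Xv)$ vanishes at $c$ to order at least $\mult(p,z+cv)$. If $p\ne0$, then $\sum_{u\in\F_q^\nu}\mult(p,u)\le\deg(p)\,q^{\nu-1}$.
\end{fact}

\section{Technical overview}\label{sec:overview}

We start with the reason that $2^m n$ seeds suffice. If a source is bad for a set $Y$ of seeds, then a random sample of $K=O(2^m)$ of its points is also bad for $Y$. There are only $2^{O(Kn)}$ such samples, and a union bound over them succeeds once $|Y|\gg Kn$. To show that this is nearly optimal, we need a bad set of $K$ points for every $Y$ of size $K^{1-\gamma}n$. Each point has only $n$ bits, so it can say almost nothing about $Y$, and a seed sees the points only through which of them collide.

This resembles local decoding. We will let each point consist of a \emph{position} and a \emph{label}, and in the bad set the labels will be the symbols of a codeword. A seed divides the positions into small blocks. It asks each block to decode one bit of the message, and the points should collide more often when that bit has the value the seed prefers. Given $Y$, we choose the message that pleases all of its seeds. Four problems have to be solved.

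The first is the birthday paradox. If the effect is visible in pairs of points, then it is visible in a sample of $\sqrt K$ points. This is the mechanism behind the bounds of Katz and Trevisan~\cite{KT00} and of Lund and Potukuchi~\cite{LP20}, and it would stop us at $\sqrt K\,n$ seeds. So we need an effect that involves $q$ points at once, for a large constant $q$. We let $q$ points output one bit each, so that the sum of the bits is the decoded value. The expected logarithm of the number of points that agree with a given point is slightly larger when the sum is even, although any $q-1$ of the bits are independent. Lower bounds for estimating support size and entropy~\cite{RRSS09,VV11} rest on a similar phenomenon. Multiplicity codes~\cite{KSY14} provide a $q$-query code that is short enough for our purposes.

The second problem is that this advantage is tiny. We amplify it with $N$ independent copies, arranged so that a block is a grid $\F_q^N$ and the $r$th output bit of a point depends only on its $r$th coordinate. The sizes of the collision classes then multiply, and the gap grows exponentially with $N$. The number of positions grows only by the constant factor $q^N$. An arbitrary source need not use the labels as intended, but Lemma~\ref{lem:masks} shows that, for the moment we need, this gains nothing.

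The third problem is that the full family must work on every source, including one that places many different labels at a single position. We separate these labels by adding a \emph{key} to the output. The key has to be a nearly injective function of each point's label, and yet all points in a block of the bad set have to compute the same key. We achieve this by tensoring the code with the lossless condenser of Guruswami, Umans and Vadhan~\cite{GUV09}. The agreement works as in the key distribution schemes of Blom~\cite{Blo84} and Blundo et al.~\cite{BDH92}.

Finally, we want to defeat every $Y$, and not only a random one. For this, each point carries a short header that tells it how to interpret the seed. For any $Y$, some header makes the demands of its seeds linearly independent.

\section{Main theorem}\label{sec:main}

We state the main result for lossless functions, since the other statements follow from it by hashing the output.

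\begin{theorem}\label{thm:main}
Fix $\gamma,\eps\in(0,1)$. There is a constant $C$ such that the following holds for all integers $\kappa\ge C$ and $n\ge2^{C\kappa}$. Let $K=2^\kappa$. There is a function $f:\bits^n\times\bits^t\to\bits^{n'}$, with $t\le C\log n$ and $\kappa\le n'\le Cn$, such that:
\begin{enumerate}
\item[(a)] $f$ is $(K,\eps)$-lossless;
\item[(b)] for every set $Y$ of at most $K^{1-\gamma}n$ seeds, there is a set $S\subseteq\bits^n$ of size $K$ with
\[ |f(S,y)|\le\eps K\qquad\text{for all } y\in Y. \]
\end{enumerate}
\end{theorem}

The exponent of $K$ cannot be improved. By Hoeffding's inequality and a union bound over all $S$, a $(K,\eps)$-lossless function restricted to $O(Kn/\eps^2)$ random seeds is $(K,2\eps)$-lossless with high probability.

\subsection{Consequences of Theorem~\ref{thm:main}: extractors and list-recoverable codes}

Our first corollary answers Question~\ref{q:ext}.

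\begin{cor}[Extractors]\label{cor:ext}
Fix $\gamma,\eps\in(0,1)$. There is a constant $C$ such that, whenever
\[ m\ge C,\qquad k\ge m+2\log(1/\eps)+3,\qquad n-k\ge2^{Cm}, \]
there is a strong $(k,\eps)$-extractor $\Ext:\bits^n\times\bits^t\to\bits^m$ with $t\le C\log n$ and the following property. For every set $Y$ of at most $2^{(1-\gamma)m}(n-k)$ seeds, there is a $k$-source $X$ with $\err_y(X)\ge1-\eps$ for all $y\in Y$.
\end{cor}

The second answers Question~\ref{q:code}.

\begin{cor}[Codes]\label{cor:code}
Fix $\gamma,\eps\in(0,1)$. There is a constant $C$ such that, for every power of two $\ell\ge C$ and every $n\ge\ell^C$, there is a code with $2^n$ codewords over an alphabet of size at most $32\ell/\eps$ with the following properties. It is $(2\ell,\eps/2)$-lossless and $(\ell,(1+\eps)\ell)$-list recoverable. None of its puncturings of rate at least $\ell^{-(1-\gamma)}$ is $(\eps\ell,\ell)$-list recoverable.
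\end{cor}

Both corollaries are proved in Appendix~\ref{app:cors}.

\begin{remark}
Since one source defeats all seeds of $Y$ at once, it does not help to repeat the retained seeds or to weight them unequally.
\end{remark}

\subsection{A matching upper bound}

The next theorem sharpens the result of~\cite{CZ18} by removing its logarithmic factors and replacing $n$ with $n-k$. Its proof, in Appendix~\ref{app:upper}, is a short Gaussian comparison.

\begin{theorem}\label{thm:upper}
Let $\Ext:\bits^n\times\bits^t\to\bits^m$ be a strong $(k,\eps)$-extractor, and let $Y$ consist of $D$ independent uniform seeds. Then
\[ \EE\,\err(Y)\le\eps+\frac32\sqrt{\frac{2^m(n-k)}{D}}. \]
\end{theorem}

Figure~\ref{fig:bounds} compares the bounds.

\begin{figure}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
 & Previous work & This work\\ \hline
Enough for every strong extractor & $\widetilde O(2^mn)$, \cite{CZ18} & $O(2^m(n-k))$, Thm.~\ref{thm:upper}\\
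Needed for some strong extractor & $\Omega(n-k)$, \cite{RT00} & $2^{(1-\gamma)m}(n-k)$, Cor.~\ref{cor:ext}
\end{tabular}
\caption{The number of seeds that a restriction must keep, at constant error. The last entry holds for any constant $\gamma>0$, large $m$, and $n-k\ge2^{Cm}$.}
\label{fig:bounds}
\end{figure}

\section{Proof of Theorem~\ref{thm:main}: reduction to a labeling problem}\label{sec:reduction}

\subsection{The two ingredients}

Let $q=2^b$ with $b\ge2$, and let $N\ge1$. We call the elements of $I=\F_q^N$ \emph{slots}, and write $L=|I|=q^N$. Let $\cE\subseteq\F_2^{\F_q}$ be the space of vectors of even weight.

The first ingredient describes collisions inside one block. Suppose we are given a set $S\subseteq I$, \emph{offsets} $o_r(i)\in\F_2$ for $r\in[N]$ and $i\in S$, and \emph{masks} $a^1,\dots,a^N\in\F_2^{\F_q}$. We give the slot $i\in S$ the value
\[ \beta(i)=\bigl(o_r(i)+a^r_{i_r}\bigr)_{r\in[N]}\in\F_2^N, \]
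and we let $\sz(i)$ be the number of $i'\in S$ with $\beta(i')=\beta(i)$.

\begin{lemma}\label{lem:masks}
There are constants $\theta\in(0,1]$, $B_+\ge1$ and $B_->0$, depending only on $q$, such that $B_+B_-<1$ and the following hold for every $N$.
\begin{enumerate}
\item For any $S$ and any offsets, if the masks are independent and uniform in $\F_2^{\F_q}$, then
\[ \EE\sum_{i\in S}\sz(i)^\theta\le B_+^N|S|. \]
\item If $S=I$, the offsets are zero, and the masks are independent and uniform in $\cE$, then $\EE\,\sz(i)^{-\theta}=B_-^N$ for every $i$.
\end{enumerate}
\end{lemma}

The second ingredient supplies the labels. Let $\nu\ge2$, $G=\F_q^\nu$, $T=|G|$ and $J=T/q$. A \emph{position} is a pair $(i,u)\in I\times G$. Each $\tau\in G^I$ partitions the positions into \emph{blocks}
\[ \{(i,z+\tau_i): i\in I\},\qquad z\in G, \]
and each block contains one position from every slot. An \emph{address} is an element $(\tau,j)$ of $\cA=G^I\times[J]$, and we write $P=|\cA|$. For integers $w\ge1$ and $1\le\kappa\le2^{-\nu}T$, put
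\begin{equation}\label{eq:sizes}
\Omega_0=(2^{-\nu}T\log T)^L,\qquad \Omega=w\Omega_0,\qquad \chi=\frac{NP\,(bq\,8^\nu+\kappa2^\nu)}{T}.
\end{equation}
Let $W=\F_2^\Omega$. A \emph{database} is a function $\Phi:[N]\times\cA\to W$.

\begin{proposition}\label{prop:labels}
One can assign to each database $\Phi$ and position $(i,u)$ a label $\lab_{i,u}(\Phi)\in\bits^{\chi\Omega}$, and define functions
\[ \key_{\tau,z,i}:\bits^{\chi\Omega}\to\bits^{L\chi\Omega},\qquad \sh^r_{\tau,j,z,i}:\bits^{\chi\Omega}\times W\to\F_2, \]
so that the following hold.
\begin{enumerate}
\item \emph{(Keys agree.)} For all $\Phi,\tau,z$, the string $\key_{\tau,z,i}(\lab_{i,z+\tau_i}(\Phi))$ does not depend on $i$.
\item \emph{(Keys separate.)} For every position $(i,u)$ and every $\Lambda\subseteq\bits^{\chi\Omega}$ with $|\Lambda|\le2^\kappa$, if $\tau\in G^I$ is uniform then
\[ \EE_\tau\,|\key_{\tau,u-\tau_i,i}(\Lambda)|\ge(1-L\kappa2^{-\nu})|\Lambda|. \]
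\item \emph{(Shares decode.)} For all $\Phi,r,\tau,j,z$ and $\xi\in W$, there is a vector $s\in\F_2^{\F_q}$ such that
\[ \sh^r_{\tau,j,z,i}(\lab_{i,z+\tau_i}(\Phi),\xi)=s_{i_r}\quad\text{for all } i\in I,
\qquad\text{and}\qquad \sum_{c\in\F_q}s_c=\ip{\Phi(r,\tau,j)}{\xi}. \]
\end{enumerate}
\end{proposition}

Lemma~\ref{lem:masks} is proved in Section~\ref{sec:masks}, and Proposition~\ref{prop:labels} in Section~\ref{sec:labels}. We now derive Theorem~\ref{thm:main} from them.

\subsection{Defining the function}

\paragraph{Constants.} Choose an integer $b>3/\gamma$ and let $q=2^b$. Take $\theta,B_+,B_-$ from Lemma~\ref{lem:masks}, and choose $N$ with $4(B_+B_-)^N\le\eps^2$. Let $\Gamma$ be the least power of two with $\Gamma^\theta\ge2B_+^N/\eps$. Then $\Gamma^\theta\le4B_+^N/\eps$, and so
\begin{equation}\label{eq:gap}
B_+^N\,\Gamma^{-\theta}\le\eps/2\qquad\text{and}\qquad B_-^N\,\Gamma^\theta\le\eps.
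\end{equation}
All of these numbers depend only on $\gamma$ and $\eps$. For the rest of this section, so do $C$ and all implied constants, and $C$ is taken sufficiently large.

\paragraph{Lengths.} Define integers $\nu$ and $0\le b'<b$ by
\begin{equation}\label{eq:K}
K=2^{b'}\,|\cE|^N\,L\,T,\qquad T=q^\nu.
\end{equation}
Thus $T=\Theta(K)$ and $\nu=\kappa/b-O(1)$. Since $\kappa\ge C$, we have
\begin{equation}\label{eq:kappa}
\nu\ge2,\qquad \kappa\le2^{-\nu}T,\qquad \kappa\le bq\,4^\nu,\qquad L\kappa2^{-\nu}\le\eps/2.
\end{equation}
The quantities $P$, $\Omega_0$ and $\chi$ lie between $1$ and $K^{O(1)}$, while $n\ge K^C$. Set $w=\lfloor n/(4\chi\Omega_0)\rfloor\ge1$ and $h'=\lceil4\log n\rceil+1$. Then
\begin{equation}\label{eq:Omega}
\frac{n}{8\chi}\le\Omega\le\frac{n}{4\chi},\qquad \Omega\ge\sqrt n\ge16P,\qquad \Omega>2(h'+\log P).
\end{equation}
By \eqref{eq:sizes} and \eqref{eq:kappa} we have $\chi\le2Nbq\,8^\nu P/T$. Since $8^\nu=T^{3/b}$ and $3/b<\gamma$, this gives the inequality that determines how many seeds we can defeat:
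\begin{equation}\label{eq:capacity}
\frac{P\Omega}{4}\ge\frac{Pn}{32\chi}\ge\frac{T^{1-3/b}\,n}{64Nbq}\ge K^{1-\gamma}n.
\end{equation}

\paragraph{Seeds.} The set
\[ \cA\times(\F_2^{\F_q})^N\times\{0,\dots,2^{h'}-1\} \]
has size $2^h$ for an integer $h=O(\log n)$. We identify it with the field $\F_{2^h}$ by an arbitrary bijection. A seed is a pair $y=(y_0,g)$, where $y_0\in\F_{2^h}$ and $g$ is a function from $I$ to $[\Gamma]$. So $t=h+L\log\Gamma=O(\log n)$.

\paragraph{Inputs.} Fix a multiplication that makes the vector space $W$ into a field. We parse $x\in\bits^n$ as
\[ x=(\alpha_1,\alpha_0,\omega,\phi,\eta,\;i,u,\psi). \]
Here $\alpha_1,\alpha_0\in\F_{2^h}$, $\omega\in W$ and $\eta=(\eta^1,\dots,\eta^N)\in\cE^N$. The pair $(i,u)$ is a position, $\psi\in\bits^{\chi\Omega}$ is a label, and $\phi$ holds all remaining bits. By \eqref{eq:Omega}, $\omega$ and $\psi$ take up at most $n/2$ bits together, and the other named fields take $O(\log n)$ bits. So $\phi$ has at least $b$ bits. We call $(\alpha_1,\alpha_0,\omega,\phi,\eta)$ the \emph{header} of $x$. If $\alpha_1=0$, we use $1$ in its place in the following formula.

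\paragraph{Output.} Given $x$ and $y$, compute
\begin{equation}\label{eq:parse}
\bigl((\tau,j),\,(a^1,\dots,a^N),\,e\bigr)=\alpha_1y_0+\alpha_0,\qquad z=u-\tau_i,
\end{equation}
and the bits
\begin{equation}\label{eq:bits}
\beta_r=\sh^r_{\tau,j,z,i}(\psi,\omega^e)+\eta^r_{i_r}+a^r_{i_r},\qquad r\in[N].
\end{equation}
We define
\[ f(x,y)=\bigl(\text{header of }x,\ \ z,\ \ \key_{\tau,z,i}(\psi),\ \ (\beta_1,\dots,\beta_N),\ \ g(i)\bigr). \]
The output length is $O(n)$, and it is at least $\Omega\ge\kappa$.

\subsection{Proof of part (a): the full family is lossless}

Let $|S|\le K$. Inputs with different headers never collide, so we may assume that all elements of $S$ have the same header. The map $y_0\mapsto\alpha_1y_0+\alpha_0$ is a bijection. Hence, for a uniform seed, the variables $\tau,j,a^1,\dots,a^N,e,g$ are independent and uniform.

We first expose $\tau$. Choose $S'\subseteq S$ containing one representative for each value of the triple $(i,z,\key)$ on $S$. Distinct positions give distinct pairs $(i,z)$. Applying Proposition~\ref{prop:labels}(2) to the set of labels at each position, and using \eqref{eq:kappa}, we get
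\[ \EE|S'|\ge(1-\eps/2)|S|. \]

Next we expose $j$ and $e$, and group the elements of $S'$ by $(z,\key)$. Within a group, an element is determined by its slot. Its bits \eqref{eq:bits} have the form $o_r(i)+a^r_{i_r}$, with offsets that do not depend on the masks. Let $\sz(x)$ be the number of elements in the group of $x$ that have the same bits as $x$. Lemma~\ref{lem:masks}(1), applied to each group, gives
\[ \EE_a\sum_{x\in S'}\sz(x)^\theta\le B_+^N|S'|. \]

Finally, we expose $g$. The $\sz(x)$ elements just mentioned occupy distinct slots. So the probability that $x$ collides with another element of $S'$ under $f(\cdot,y)$ is at most
\[ \min\{1,\sz(x)/\Gamma\}\le(\sz(x)/\Gamma)^\theta. \]
By \eqref{eq:gap}, the expected number of $x\in S'$ that collide is at most $\eps|S|/2$. All other elements of $S'$ have distinct images, so $\EE_y|f(S,y)|\ge(1-\eps)|S|$.

\subsection{Proof of part (b): every small set of seeds fails}

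Let $|Y|\le K^{1-\gamma}n$, and let $Y_0\subseteq\F_{2^h}$ be the set of first components of the seeds in $Y$. Then $|Y_0|\le n^2$, and $|Y_0|\le P\Omega/4$ by \eqref{eq:capacity}.

\paragraph{Choosing the header.} Choose $\alpha_1\neq0$ and $\alpha_0$ uniformly. Through \eqref{eq:parse}, each $y_0\in Y_0$ receives an address, masks $a^r(y_0)$, and an exponent $e(y_0)$. Any two distinct elements of $Y_0$ are mapped to a uniformly random pair of distinct elements of $\F_{2^h}$.

It follows that the number of elements receiving a given address has mean at most $\Omega/4$, and variance at most its mean. By Chebyshev's inequality and \eqref{eq:Omega}, the probability that some address receives more than $\Omega/2$ elements is at most $4P/\Omega\le1/4$. The probability that two elements receive the same exponent is at most $\frac12n^42^{-h'}\le1/4$. Fix $\alpha_1,\alpha_0$ for which neither event occurs.

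Now choose $\omega\in W$ uniformly, as in the powering construction of small-bias sets~\cite{AGHP92}. Let $Z$ be a nonempty set of elements of $Y_0$ with a common address. Since the exponents are distinct, $\sum_{y_0\in Z}X^{e(y_0)}$ is a nonzero polynomial of degree less than $2^{h'}$. It vanishes at $\omega$ with probability at most $2^{h'-\Omega}$. There are at most $P2^{\Omega/2}$ such sets $Z$, and $P2^{h'-\Omega/2}<1$ by \eqref{eq:Omega}. So we may fix $\omega$ such that, for each address, the vectors $\omega^{e(y_0)}$ belonging to that address are linearly independent over $\F_2$.

\paragraph{Choosing the set.} By this independence, there is a database $\Phi$ such that
\begin{equation}\label{eq:demand}
\ip{\Phi(r,\tau,j)}{\omega^{e(y_0)}}=\sum_{c\in\F_q}a^r_c(y_0)
\end{equation}
for every $r\in[N]$ and every $y_0\in Y_0$, where $(\tau,j)$ is the address of $y_0$. Let $S$ consist of the inputs
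\[ (\alpha_1,\alpha_0,\omega,\phi,\eta,\;i,u,\lab_{i,u}(\Phi)), \]
where $\phi$ ranges over $2^{b'}$ fixed strings, $\eta$ ranges over $\cE^N$, and $(i,u)$ ranges over all positions. By \eqref{eq:K}, $|S|=K$.

\paragraph{Counting images.} Fix $y\in Y$, and with it $\tau,j,a^r,e,g$. For each $(\phi,\eta,z)$, the set $S$ has exactly $L$ elements with these values, one in each slot. They have the same header, and by Proposition~\ref{prop:labels}(1) they have the same key. By Proposition~\ref{prop:labels}(3), the bits of the element in slot $i$ are
\[ \beta_r=\zeta^r_{i_r},\qquad\text{where}\quad \zeta^r=s^r(z)+a^r+\eta^r. \]
Here $s^r(z)\in\F_2^{\F_q}$ does not depend on $\phi$ or $\eta$, and its entries sum to the left side of \eqref{eq:demand}. Therefore $s^r(z)+a^r\in\cE$. As $\eta$ runs over $\cE^N$, the tuple $(\zeta^1,\dots,\zeta^N)$ also runs over $\cE^N$.

Divide $S$ into classes according to the header, $z$, and the bits, and let $\sz(x)$ be the size of the class of $x$. By Lemma~\ref{lem:masks}(2),
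\[ \sum_{x\in S}\sz(x)^{-\theta}=B_-^NK. \]
The outputs of elements of one class can differ only in the last component $g(i)$. So a class of size $M$ has at most $\min\{M,\Gamma\}\le M(\Gamma/M)^\theta$ images. Using \eqref{eq:gap},
\[ |f(S,y)|\le\sum_{x\in S}\bigl(\Gamma/\sz(x)\bigr)^\theta=\Gamma^\theta B_-^NK\le\eps K. \]
This proves Theorem~\ref{thm:main}, given the two ingredients.

\section{Proof of Lemma~\ref{lem:masks}: controlling collisions in a block}\label{sec:masks}

For $a\in\F_2^{\F_q}$ and $c\in\F_q$, let $\cl(a,c)$ be the number of $c'\in\F_q$ with $a_{c'}=a_c$. If $a$ is uniform, then $\cl(a,c)=1+Z$, where $Z$ is binomial with parameters $q-1$ and $1/2$. Since $q$ is even, $a$ has even weight exactly when $Z$ is odd. For $\theta\ge0$, define
\[ B_+(\theta)=\EE\,(1+Z)^\theta,\qquad B_-(\theta)=\EE\bigl[(1+Z)^{-\theta}\mid Z\text{ odd}\bigr]. \]

\paragraph{The gap.} The product $B_+(\theta)B_-(\theta)$ equals $1$ at $\theta=0$. Since $Z$ is odd with probability $1/2$, its derivative there is
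\[ \EE\ln(1+Z)-\EE[\ln(1+Z)\mid Z\text{ odd}]=\EE\bigl[(-1)^Z\ln(1+Z)\bigr]. \]
We substitute $\ln(1+Z)=\int_0^\infty(1-e^{-Zx})e^{-x}x^{-1}\,dx$. Using $\EE(-1)^Z=0$ and the binomial theorem, the derivative equals
\[ -\int_0^\infty\Bigl(\frac{1-e^{-x}}{2}\Bigr)^{q-1}\frac{e^{-x}}{x}\,dx<0. \]
Hence there is $\theta\in(0,1]$ with $B_+(\theta)B_-(\theta)<1$. Fix it, and let $B_\pm=B_\pm(\theta)$.

\paragraph{Item 2.} When $S=I$ and the offsets vanish, $\sz(i)=\prod_r\cl(a^r,i_r)$. The factors are independent, and each is distributed as $1+Z$ conditioned on $Z$ being odd. The claim follows.

\paragraph{Item 1.} For a function $\varphi$ on $S$, let $\Psi(\varphi)$ be the sum of $|F|^{1+\theta}$ over the fibers $F$ of $\varphi$. We replace the output bits by the coordinates of the slot, one at a time. For $0\le r\le N$, let
\[ \varphi_r(i)=(i_1,\dots,i_r,\beta_{r+1}(i),\dots,\beta_N(i)). \]
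Then $\Psi(\varphi_0)=\sum_{i\in S}\sz(i)^\theta$ and $\Psi(\varphi_N)=|S|$. It suffices to prove that
\begin{equation}\label{eq:hybrid}
\EE\,\Psi(\varphi_{r-1})\le B_+\,\EE\,\Psi(\varphi_r)\qquad\text{for } r\in[N].
\end{equation}

Condition on all masks except $a=a^r$. Let $F$ be a fiber of the map
\[ i\mapsto(i_1,\dots,i_{r-1},\beta_{r+1}(i),\dots,\beta_N(i)), \]
which does not depend on $a$. Let $n_{c,o}$ count the $i\in F$ with $i_r=c$ and $o_r(i)=o$, and put $n_c=n_{c,0}+n_{c,1}$. The fiber $F$ contributes $\sum_cn_c^{1+\theta}$ to $\Psi(\varphi_r)$. Its expected contribution to $\Psi(\varphi_{r-1})$ is
\[ \EE_a\sum_{v\in\F_2}\Bigl(\sum_{c\in\F_q}n_{c,\,v+a_c}\Bigr)^{1+\theta}. \]
With the totals $n_c$ held fixed, this is a convex function of $(n_{c,0})_c\in\prod_c[0,n_c]$, so it is largest at a vertex of the box. All vertices give the same value, because flipping $a_c$ exchanges the roles of $n_{c,0}$ and $n_{c,1}$. So the contribution is at most
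\[ \EE_a\sum_{v\in\F_2}\Bigl(\sum_{c:\,a_c=v}n_c\Bigr)^{1+\theta}
\le\EE_a\sum_{c}\cl(a,c)^\theta\,n_c^{1+\theta}=B_+\sum_cn_c^{1+\theta}, \]
where the inequality is H\"older's. Summing over $F$ gives \eqref{eq:hybrid}, and Lemma~\ref{lem:masks} follows.

\section{Proof of Proposition~\ref{prop:labels}: constructing the labels}\label{sec:labels}

\subsection{Two codes}

The labels are built from two algebraic codes. The first is a multiplicity code~\cite{KSY14}. We decode it along lines with a prescribed direction, as in the Kakeya bound of~\cite{DKSS13}.

\begin{lemma}\label{lem:ldc}
There are vectors $v_1,\dots,v_J\in G$, linear maps $\sigma_u:\F_2^J\to\F_2^{b8^\nu}$ for $u\in G$, and linear functionals $\lambda_{j,z,c}$ on $\F_2^{b8^\nu}$, such that for all $\mu\in\F_2^J$, $j\in[J]$ and $z\in G$,
\[ \sum_{c\in\F_q}\lambda_{j,z,c}\bigl(\sigma_{z+cv_j}(\mu)\bigr)=\mu_j. \]
\end{lemma}

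The second is the condenser of~\cite{GUV09}, which is based on Parvaresh--Vardy codes~\cite{PV05}. We need it to remain lossless when it acts on one factor of a tensor product, with no dependence on the size of the other factor.

\begin{lemma}\label{lem:pv}
Let $d,\kappa\ge1$. There are $\F_2$-vector spaces $A$ and $A'$, of dimensions $d\log T$ and $\kappa\log T$, and linear maps $C_u:A\to A'$ for $u\in G$, with the following property. For every finite-dimensional $\F_2$-vector space $U$ and every $\Lambda\subseteq A\otimes U$ with $|\Lambda|\le2^\kappa$,
\[ \EE_{u\in G}\,|(C_u\otimes\mathrm{Id})(\Lambda)|\ge(1-d\kappa/T)\,|\Lambda|. \]
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:labels} from Lemmas~\ref{lem:ldc} and~\ref{lem:pv}}

Apply Lemma~\ref{lem:pv} with $d=2^{-\nu}T$, so that $\kappa\le d$. The space $A^{\otimes I}\otimes\F_2^w$, which has one factor $A$ for each slot, has dimension $\Omega$. We identify it with $W$. With $V=\F_2^{[N]\times\cA}$, a database is then a tensor
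\[ \Phi\in V\otimes A^{\otimes I}\otimes\F_2^w. \]
We write $C^{(i)}_u$ for $C_u$ acting on the factor indexed by $i$.

\paragraph{Labels.} We cut a vector $\mu\in V$ into messages for the code of Lemma~\ref{lem:ldc}. For $r\in[N]$ and $\pi\in G^I$, define $\mu^{r,\pi}\in\F_2^J$ by
\[ \mu^{r,\pi}_j=\mu\bigl(r,\ (\pi_i+i_rv_j)_{i\in I},\ j\bigr). \]
For a position $(i,u)$, let
\[ \rho_{i,u}(\mu)=\bigl(\sigma_{u-\pi_i}(\mu^{r,\pi})\bigr)_{r\in[N],\,\pi\in G^I}. \]
This is a linear map from $V$ to a space $V'$ of dimension $NT^Lb8^\nu=NPbq8^\nu/T$. We let it act on the factor $V$ of a database, and define
\[ \lab_{i,u}(\Phi)=\bigl(\rho_{i,u}\Phi,\ C^{(i)}_u\Phi\bigr). \]
Call the two parts the \emph{row} and the \emph{column}. The row has $\Omega\dim V'$ bits, and the column has $NP\Omega\kappa/d$ bits. By \eqref{eq:sizes} the total is $\chi\Omega$. Fixing bases, we regard every string $\psi\in\bits^{\chi\Omega}$ at slot $i$ as a row and a column, whether or not it comes from a database.

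\paragraph{Shares.} To compute $\sh^r_{\tau,j,z,i}(\psi,\xi)$, contract the row of $\psi$, which lies in $V'\otimes W$, with $\xi\in W$. Take the component of the result indexed by $(r,\pi)$, where
\[ \pi_{i'}=\tau_{i'}-i'_rv_j\qquad\text{for all } i'\in I, \]
and apply $\lambda_{j,z,i_r}$.

Suppose that $\psi=\lab_{i,z+\tau_i}(\Phi)$, and let $\mu\in V$ be the contraction of $\Phi$ with $\xi$. The contracted row is $\rho_{i,z+\tau_i}(\mu)$. Since $z+\tau_i-\pi_i=z+i_rv_j$, the share equals $s_{i_r}$, where
\[ s_c=\lambda_{j,z,c}\bigl(\sigma_{z+cv_j}(\mu^{r,\pi})\bigr). \]
By Lemma~\ref{lem:ldc}, $\sum_cs_c=\mu^{r,\pi}_j=\mu(r,\tau,j)=\ip{\Phi(r,\tau,j)}{\xi}$. This proves Item 3.

\paragraph{Keys.} Fix $\tau$ and $z$, and write $u_{i'}=z+\tau_{i'}$. Both parts of a label at slot $i$ have a tensor factor $A$ for every $i'\neq i$. So we may define the \emph{digest}
\[ \dig_i(\psi)=\Bigl(\prod_{i'\ne i}C^{(i')}_{u_{i'}}\Bigr)\psi, \]
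where the product acts on both the row and the column. Since $\kappa\le d$, a digest has at most $\chi\Omega$ bits.

The point of the column is that it lets slot $i$ compute the digest of any other slot $i^*$. Operators on different tensor factors commute, so
\begin{equation}\label{eq:cross}
\dig_{i^*}\bigl(\lab_{i^*,u_{i^*}}(\Phi)\bigr)
=\Bigl(\prod_{i'\notin\{i,i^*\}}C^{(i')}_{u_{i'}}\Bigr)\Bigl(\rho_{i^*,u_{i^*}}\Theta,\ C^{(i^*)}_{u_{i^*}}\Theta\Bigr),
\qquad\text{where }\Theta=C^{(i)}_{u_i}\Phi.
\end{equation}
Define $\key_{\tau,z,i}(\psi)$ to be a tuple indexed by the slots, padded with zeros to length $L\chi\Omega$. Its entry at $i$ is $\dig_i(\psi)$. Its entry at $i^*\neq i$ is the right side of \eqref{eq:cross}, with the column of $\psi$ in place of $\Theta$. For $\psi=\lab_{i,u_i}(\Phi)$, the key is $\bigl(\dig_{i^*}(\lab_{i^*,u_{i^*}}(\Phi))\bigr)_{i^*\in I}$, which does not depend on $i$. This proves Item 1.

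For Item 2, fix $(i,u)$, let $\tau$ be uniform, and set $z=u-\tau_i$. The points $u_{i'}=u+\tau_{i'}-\tau_i$ with $i'\neq i$ are independent and uniform in $G$. Apply the operators $C^{(i')}_{u_{i'}}$ to $\Lambda$ one at a time. At each step the current set has at most $2^\kappa$ elements and is independent of the next point, and its ambient space has the form $A\otimes U$. Lemma~\ref{lem:pv} shows that each step loses at most $(d\kappa/T)|\Lambda|=\kappa2^{-\nu}|\Lambda|$ elements in expectation. Therefore
\[ \EE|\dig_i(\Lambda)|\ge(1-L\kappa2^{-\nu})|\Lambda|. \]
The key contains the digest, so Item 2 follows.

\subsection{Proof of Lemma~\ref{lem:ldc}: the locally decodable code}

Let $\Delta=q\nu-1$, and consider the homogeneous polynomials of degree $\Delta$ in $\nu$ variables over $\F_q$. They form a space of dimension
\[ \binom{\Delta+\nu-1}{\nu-1}\ge\Bigl(\frac{\Delta}{\nu-1}\Bigr)^{\nu-1}\ge q^{\nu-1}=J. \]
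By Fact~\ref{fact:mult}, no nonzero polynomial in this space has multiplicity at least $\nu$ at every point of $G$, because $\nu q^\nu>\Delta q^{\nu-1}$. So the functionals $p\mapsto p^{(\mathbf e)}(v)$, with $|\mathbf e|<\nu$ and $v\in G$, span the dual space. Choose $J$ linearly independent ones, indexed by $(\mathbf e_j,v_j)$. There is then an $\F_2$-linear map $\mu\mapsto p_\mu$ such that
\[ p_\mu^{(\mathbf e_j)}(v_j)=\mu_j\in\F_2\subseteq\F_q\qquad\text{for all } j\in[J]. \]
Let $\sigma_u(\mu)$ list the values $p_\mu^{(\mathbf e)}(u)$ for $|\mathbf e|<2\nu$. There are $\binom{3\nu-1}{\nu}\le8^\nu$ of them, each of $b$ bits, and we pad with zeros.

Fix $j$ and $z$, and suppose that $\sigma_{z+cv_j}(\mu)=0$ for every $c\in\F_q$. The univariate polynomial
\[ Q(X)=p_\mu^{(\mathbf e_j)}(z+Xv_j) \]
has degree less than $q\nu$. By Fact~\ref{fact:mult}, it vanishes to order at least $2\nu-|\mathbf e_j|>\nu$ at each of the $q$ elements of $\F_q$. Hence $Q=0$. Since $p_\mu^{(\mathbf e_j)}$ is homogeneous of degree $\Delta-|\mathbf e_j|$, the coefficient of $X^{\Delta-|\mathbf e_j|}$ in $Q$ is $p_\mu^{(\mathbf e_j)}(v_j)=\mu_j$. So $\mu_j=0$.

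We have shown that the functional $\mu\mapsto\mu_j$ vanishes on the kernel of the linear map $\mu\mapsto(\sigma_{z+cv_j}(\mu))_{c\in\F_q}$. It therefore factors through that map, which gives the functionals $\lambda_{j,z,c}$.

\subsection{Proof of Lemma~\ref{lem:pv}: the condenser}

Identify the set $G$ with the field $\F_T$. Let $R\in\F_T[X]$ be irreducible of degree $d$, and let $A=\F_T[X]/(R)$. For $\alpha\in A$ and $s\ge0$, write $\alpha^{[s]}$ for the polynomial of degree less than $d$ that represents $\alpha^{2^s}$. Let $A'=\F_T^\kappa$ and
\[ C_u(\alpha)=\bigl(\alpha^{[0]}(u),\dots,\alpha^{[\kappa-1]}(u)\bigr). \]
This map is $\F_2$-linear. After we choose a basis of $U$, the elements of $A\otimes U$ are tuples $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_{\dim U})$ over the field $A$, and $C_u\otimes\mathrm{Id}$ acts on each entry. Write $\Lambda_u=(C_u\otimes\mathrm{Id})(\Lambda)$.

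The monomials $\boldsymbol\alpha^{\mathbf e}$ span all functions from $\Lambda$ to $A$. Go through them in a graded monomial order, keeping each one that is independent of its predecessors as a function on $\Lambda$. This produces a basis of $|\Lambda|$ monomials. Their exponent vectors form a downward closed set, since every multiple of a discarded monomial is discarded. So each exponent vector $\mathbf e$ in the basis satisfies
\[ \prod_l(e_l+1)\le|\Lambda|\le2^\kappa. \]
In particular, each $e_l<2^\kappa$. Also, $e_l$ has at most $\log(e_l+1)$ ones in binary, so the binary expansions of all the $e_l$ contain at most $\kappa$ ones in total.

Form a square matrix $M(X)$ over $\F_T[X]$, with rows indexed by $\Lambda$ and columns by the basis, by setting
\[ M_{\boldsymbol\alpha,\mathbf e}(X)=\prod_l\ \prod_{s:\ \text{bit $s$ of $e_l$ is }1}\alpha_l^{[s]}(X). \]
Each entry has degree at most $d\kappa$ and is congruent to $\boldsymbol\alpha^{\mathbf e}$ modulo $R$. So $M$ is invertible modulo $R$, and $\det M$ is a nonzero polynomial of degree at most $d\kappa|\Lambda|$.

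For $u\in\F_T$, the row of $M(u)$ indexed by $\boldsymbol\alpha$ depends only on the image of $\boldsymbol\alpha$ in $\Lambda_u$. Hence $M(u)$ has corank at least $|\Lambda|-|\Lambda_u|$, and $\det M$ vanishes at $u$ to at least that order. Summing over $u$,
\[ \sum_{u\in\F_T}\bigl(|\Lambda|-|\Lambda_u|\bigr)\le d\kappa|\Lambda|. \]
Dividing by $T$ proves Lemma~\ref{lem:pv}, and with it Proposition~\ref{prop:labels} and Theorem~\ref{thm:main}.

\section{Conclusion and future work}\label{sec:concl}

We have determined the exponent in the cost of restricting a strong extractor. A random set of $O(2^m(n-k))$ seeds always suffices at constant error, and for some extractors no set of $2^{(1-\gamma)m}(n-k)$ seeds does. For the same reason, puncturing a list-recoverable code can force the rate down to $\ell^{-1+o(1)}$.

The main remaining question concerns long outputs. In our construction the column of a label is larger than the number of positions, so $n$ is at least polynomial in $2^m$. We do not know whether some strong extractor with $m\gg\log n$ must keep superpolynomially many seeds. It would also be interesting to find the true size of the $o(1)$ term, for which our argument gives poor bounds.

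A second question is which extra hypotheses rule out examples like ours. Universality does so up to a point, by the square-root bound of~\cite{LP20}. Whether that bound is tight for universal families, and whether linearity helps, are both left open here.

\begin{thebibliography}{BDH+92}

\bibitem[AGHP92]{AGHP92}
Noga Alon, Oded Goldreich, Johan H{\aa}stad, and Ren\'e Peralta.
\newblock Simple constructions of almost $k$-wise independent random variables.
\newblock {\em Random Structures \& Algorithms}, 3(3):289--304, 1992.

\bibitem[BDH+92]{BDH92}
Carlo Blundo, Alfredo De~Santis, Amir Herzberg, Shay Kutten, Ugo Vaccaro, and Moti Yung.
\newblock Perfectly-secure key distribution for dynamic conferences.
\newblock In {\em CRYPTO}, 1992.

\bibitem[BG12]{BG12}
Andrej Bogdanov and Siyao Guo.
\newblock Sparse extractor families for all the entropy.
\newblock arXiv:1207.6260, 2012.

\bibitem[Blo84]{Blo84}
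Rolf Blom.
\newblock An optimal class of symmetric key generation systems.
\newblock In {\em EUROCRYPT}, 1984.

\bibitem[CZ18]{CZ18}
Xue Chen and David Zuckerman.
\newblock Existence of simple extractors.
\newblock {\em Electronic Colloquium on Computational Complexity}, TR18-116, 2018.

\bibitem[DKSS13]{DKSS13}
Zeev Dvir, Swastik Kopparty, Shubhangi Saraf, and Madhu Sudan.
\newblock Extensions to the method of multiplicities, with applications to Kakeya sets and mergers.
\newblock {\em SIAM Journal on Computing}, 42(6):2305--2328, 2013.

\bibitem[GUV09]{GUV09}
Venkatesan Guruswami, Christopher Umans, and Salil Vadhan.
\newblock Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes.
\newblock {\em Journal of the ACM}, 56(4), 2009.

\bibitem[HILL99]{HILL99}
Johan H{\aa}stad, Russell Impagliazzo, Leonid Levin, and Michael Luby.
\newblock A pseudorandom generator from any one-way function.
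\newblock {\em SIAM Journal on Computing}, 28(4):1364--1396, 1999.

\bibitem[KSY14]{KSY14}
Swastik Kopparty, Shubhangi Saraf, and Sergey Yekhanin.
\newblock High-rate codes with sublinear-time decoding.
\newblock {\em Journal of the ACM}, 61(5), 2014.

\bibitem[KT00]{KT00}
Jonathan Katz and Luca Trevisan.
\newblock On the efficiency of local decoding procedures for error-correcting codes.
\newblock In {\em STOC}, 2000.

\bibitem[LP20]{LP20}
Ben Lund and Aditya Potukuchi.
\newblock On the list recoverability of randomly punctured codes.
\newblock In {\em RANDOM}, 2020. arXiv:2005.02478.

\bibitem[Mau16]{Mau16}
Andreas Maurer.
\newblock A vector-contraction inequality for Rademacher complexities.
\newblock In {\em Algorithmic Learning Theory}, 2016.

\bibitem[New91]{New91}
Ilan Newman.
\newblock Private vs.\ common random bits in communication complexity.
\newblock {\em Information Processing Letters}, 39(2):67--71, 1991.

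\bibitem[NZ96]{NZ96}
Noam Nisan and David Zuckerman.
\newblock Randomness is linear in space.
\newblock {\em Journal of Computer and System Sciences}, 52(1):43--52, 1996.

\bibitem[PV05]{PV05}
Farzad Parvaresh and Alexander Vardy.
\newblock Correcting errors beyond the Guruswami--Sudan radius in polynomial time.
\newblock In {\em FOCS}, 2005.

\bibitem[RRSS09]{RRSS09}
Sofya Raskhodnikova, Dana Ron, Amir Shpilka, and Adam Smith.
\newblock Strong lower bounds for approximating distribution support size and the distinct elements problem.
\newblock {\em SIAM Journal on Computing}, 39(3):813--842, 2009.

\bibitem[RT00]{RT00}
Jaikumar Radhakrishnan and Amnon Ta-Shma.
\newblock Bounds for dispersers, extractors, and depth-two superconcentrators.
\newblock {\em SIAM Journal on Discrete Mathematics}, 13(1):2--24, 2000.

\bibitem[RW14]{RW14}
Atri Rudra and Mary Wootters.
\newblock Every list-decodable code for high noise has abundant near-optimal rate puncturings.
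\newblock In {\em STOC}, 2014. arXiv:1310.1891.

\bibitem[RW15]{RW15}
Atri Rudra and Mary Wootters.
\newblock It'll probably work out: improved list-decoding through random operations.
\newblock In {\em ITCS}, 2015. arXiv:1408.2237.

\bibitem[SZ99]{SZ99}
Aravind Srinivasan and David Zuckerman.
\newblock Computing with very weak random sources.
\newblock {\em SIAM Journal on Computing}, 28(4):1433--1459, 1999.

\bibitem[Vad12]{Vad12}
Salil Vadhan.
\newblock Pseudorandomness.
\newblock {\em Foundations and Trends in Theoretical Computer Science}, 7(1--3):1--336, 2012.

\bibitem[Ver18]{Ver18}
Roman Vershynin.
\newblock {\em High-Dimensional Probability}.
\newblock Cambridge University Press, 2018.

\bibitem[VV11]{VV11}
Gregory Valiant and Paul Valiant.
\newblock Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs.
\newblock In {\em STOC}, 2011.

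\bibitem[Woo13]{Woo13}
Mary Wootters.
\newblock On the list decodability of random linear codes with large error rates.
\newblock In {\em STOC}, 2013.

\end{thebibliography}

\appendix

\section{Proofs of Corollaries~\ref{cor:ext} and~\ref{cor:code}}\label{app:cors}

In both proofs we hash the output of the function from Theorem~\ref{thm:main}. Hashing cannot enlarge an image, so part (b) of the theorem carries over.

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
Let
\[ \kappa=m+\lceil2\log(1/\eps)\rceil+2\le k,\qquad n_0=n-k+\kappa,\qquad \eps_0=\eps^3/8. \]
Then $4/\eps^2\le2^{\kappa-m}\le8/\eps^2$. If $C$ is large enough, Theorem~\ref{thm:main} applies with parameters $\gamma,\eps_0,\kappa,n_0$. Let $f$ be the resulting function and let $K=2^\kappa$. Take the hash family of Fact~\ref{fact:hash}, with $m$ output bits and $\delta=2^{-\kappa}$, and define
\[ \Ext(x,(y,H))=H\bigl(f(x',y)\bigr), \]
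where $x'$ is the first $n_0$ bits of $x$. The seed length is $O(\log n)$.

If $X$ is a $k$-source, then its first $n_0$ bits form a $\kappa$-source. By convexity we may assume that they are uniform on a set $S$ of size $K$. For each $y$, the image of this distribution under $f(\cdot,y)$ is within distance $1-|f(S,y)|/K$ of a $\kappa$-source: keep one preimage of each output, and send the other elements of $S$ to distinct unused outputs. By Theorem~\ref{thm:main}(a) and Fact~\ref{fact:hash}, the error of $\Ext$ is at most
\[ \eps_0+\tfrac12\sqrt{2^{m-\kappa+1}}\le\eps. \]

Now let $Y$ be a set of at most $2^{(1-\gamma)m}(n-k)\le K^{1-\gamma}n_0$ seeds. Apply Theorem~\ref{thm:main}(b) to their first components to obtain a set $S$, and let $X$ be uniform on $S\times\bits^{k-\kappa}$. This is a $k$-source. For each seed in $Y$, the output takes at most $\eps_0K\le\eps2^m$ values, so its distance from uniform is at least $1-\eps$.
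\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:code}]
Apply Theorem~\ref{thm:main} with $K=2\ell$ and error $\eps/4$. Let $2^m$ be the least power of two that is at least $16\ell/\eps$, and take the hash family of Fact~\ref{fact:hash} with $\delta=2^{-m}$. The code has one coordinate $H(f(x,y))$ for each pair $(y,H)$.

In a set of at most $K$ strings, a given string collides with another under $H$ with probability at most $2K2^{-m}\le\eps/4$. So the code is $(2\ell,\eps/2)$-lossless. Applying this to sets of size two shows that distinct messages have distinct codewords.

Suppose that more than $(1+\eps)\ell$ messages agree with some lists of size $\ell$. Choose a set $S$ of $\lfloor(1+\eps)\ell\rfloor+1\le2\ell$ of them. Every image of $S$ has size at most $\ell$, while the average image has size at least $(1-\eps/2)(1+\eps)\ell>\ell$. This contradiction shows that the code is $(\ell,(1+\eps)\ell)$-list recoverable.

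A puncturing of rate at least $\ell^{-(1-\gamma)}$ keeps at most $\ell^{1-\gamma}n\le K^{1-\gamma}n$ coordinates. Theorem~\ref{thm:main}(b) gives $2\ell$ messages that take at most $\eps K/4\le\eps\ell$ values in each of these coordinates. So the puncturing is not $(\eps\ell,\ell)$-list recoverable.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

We pass to a Gaussian process by symmetrization, as in~\cite{Woo13,RW14}. We then linearize it by a vector contraction, in the spirit of~\cite{Mau16}. The tool is the Sudakov--Fernique inequality (see~\cite[Section~7.2]{Ver18}): if two centered Gaussian processes on a finite set satisfy $\EE(U_p-U_{p'})^2\le\EE(U'_p-U'_{p'})^2$ for all $p,p'$, then $\EE\max_pU_p\le\EE\max_pU'_p$.

Let $y_1,\dots,y_D$ be the sampled seeds, and write $\varphi_j(p)=\err_{y_j}(p)$. These functions are convex in the source $p$, so we may let $p$ range over the finite set of flat $k$-sources. Since $\EE\varphi_j(p)\le\eps$ for every $p$,
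\[ D\,(\EE\,\err(Y)-\eps)\le\EE\max_p\sum_j\bigl(\varphi_j(p)-\EE\varphi_j(p)\bigr). \]
Let $\varphi'_j$ be independent copies of the $\varphi_j$, let $\xi_j$ be independent random signs, and let $g_j$ be independent standard Gaussians. By Jensen's inequality and symmetry, the right side is at most
\[ \EE\max_p\sum_j\xi_j\bigl(\varphi_j(p)-\varphi_j'(p)\bigr)\le2\,\EE\max_p\sum_j\xi_j\varphi_j(p)\le\sqrt{2\pi}\;\EE\max_p\sum_jg_j\varphi_j(p). \]
The last step writes $g_j=\xi_j|g_j|$ and applies Jensen's inequality again, with $\EE|g_j|=\sqrt{2/\pi}$.

Condition on the seeds. Let $p_j$ be the distribution of $\Ext(X,y_j)$ when $X\sim p$, and let $M=2^m$. For any two sources,
\[ |\varphi_j(p)-\varphi_j(p')|\le\tfrac12\|p_j-p'_j\|_1\le\tfrac12\sqrt M\,\|p_j-p'_j\|_2. \]
Let $g_{j,v}$, for $j\in[D]$ and $v\in\bits^m$, be independent standard Gaussians. The Sudakov--Fernique inequality gives
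\[ \EE\max_p\sum_jg_j\varphi_j(p)\le\frac{\sqrt M}{2}\,\EE\max_p\sum_{j,v}g_{j,v}\,p_j(v)=\frac{\sqrt M}{2}\,\EE\max_p\sum_xp(x)Z_x, \]
where $Z_x=\sum_jg_{j,\Ext(x,y_j)}$ is Gaussian with mean zero and variance $D$. For any $\lambda>0$ and any $k$-source $p$, Jensen's inequality gives
\[ \lambda\sum_xp(x)Z_x\le\ln\sum_xp(x)e^{\lambda Z_x}\le\ln\Bigl(2^{-k}\sum_xe^{\lambda Z_x}\Bigr). \]
The last expression does not depend on $p$, and its expectation is at most $(n-k)\ln2+\lambda^2D/2$. Optimizing over $\lambda$, we get
\[ \EE\max_p\sum_xp(x)Z_x\le\sqrt{2D(n-k)\ln2}. \]
Combining the estimates,
\[ \EE\,\err(Y)\le\eps+\sqrt{\frac{\pi\ln2\cdot2^m(n-k)}{D}}, \]
and $\sqrt{\pi\ln2}<3/2$. \qed

\end{document}
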